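\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Mixing and Spectrum of Tilings Generated by Multiscale Substitution Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magnifying the Kakutani partitions of an incommensurable multiscale substitution scheme produces a uniquely ergodic space of tilings of $\R^d$. We determine exactly when this system is mixing. The only obstruction is a direction of stripes, along which the tiles come in essentially finitely many sizes. In every other direction the translation flow has absolutely continuous spectrum, and in the absence of stripes the action of $\R^d$ is mixing of all orders. No Diophantine condition is imposed on the scales, and the tiles need not be polytopes. The spectrum and the diffraction are always absolutely continuous along rays, and hence absolutely continuous when $d=1$. In the plane we give mixing examples whose spectrum is purely singular.
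\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Kakutani partitions under magnification}

Cut the unit interval into pieces of lengths $\alpha$ and $1-\alpha$, and keep cutting the longest pieces in the same proportion. Kakutani \cite{Ka} proved that the resulting partitions are uniformly distributed. Smilansky \cite{Sm} extended this to partitions generated by multiscale substitution schemes in $\R^d$, and computed the frequencies of the different types of tiles. These results look at one tile at a time. The present paper is about the dependence between tiles that lie far apart.

To pose the question, magnify a partition so that its longest interval has length $1$, and move a uniformly random point to the origin. If $\log\alpha/\log(1-\alpha)$ is irrational, one obtains in the limit a stationary random tiling of the line \cite{FS,SS}, on which $\R$ acts by translations. The simplest case of our results is the following.

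\begin{thm*}
If $\log\alpha/\log(1-\alpha)$ is irrational, then this flow is mixing of all orders and has absolutely continuous spectrum.
\end{thm*}

Classical substitutions behave very differently: primitive substitution sequences and self-affine tilings of finite local complexity are never mixing \cite{DK,So}. The theorem above follows quickly from a scaling symmetry. In higher dimensions this symmetry is not enough. Some schemes are not mixing, and our main result identifies them.

\subsection{Schemes, partitions and tilings}

Let $T_1,\dots,T_n\subset\R^d$ be bounded labeled sets of volume $1$ with boundaries of measure zero, called \emph{prototiles}. A \emph{tile} of \emph{type} $i$ and \emph{scale} $r$ is a set $J=rT_i+z$ carrying the label $i$. We write $r(J)=r$.

\begin{defn}
A \emph{multiscale substitution scheme} $\sigma$ assigns to every prototile a partition into finitely many tiles of scale less than $1$ with disjoint interiors, its \emph{children}. Translating and dilating defines the children of any tile. The \emph{descendants} of a tile are the tile itself, its children, their children, and so on.

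The graph $G_\sigma$ has vertices $1,\dots,n$. For every child of $T_i$ of type $j$ and scale $\alpha$ it has an edge $e$ from $i$ to $j$ of length $l_e=\log(1/\alpha)$. The scheme is \emph{irreducible} if $G_\sigma$ is strongly connected, and \emph{incommensurable} if $G_\sigma$ has two closed paths whose lengths have irrational ratio.
\end{defn}

This is the setting of \cite{SS}. In the terms of \cite{Sm}, the configuration is constant and no rotations are used. \emph{All schemes in this paper are irreducible and incommensurable.}

For a prototile $A$ and $t\ge0$, let $\cP_t(A)$ be the partition obtained from $A$ by repeatedly replacing every tile of scale greater than $e^{-t}$ with its children. As $t$ grows, $\cP_t(A)$ runs through the \emph{Kakutani sequence of partitions} of $A$. The \emph{tiling space} $\X_\sigma$ consists of the tilings of $\R^d$ that are locally limits of translates of the patches $e^t\cP_t(A)$. Smilansky and Solomon \cite{SS} proved that it carries a unique translation invariant probability measure $\mu_\sigma$.

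Write $h_u$ for translation by $-u$. A linear subspace $V$ is \emph{mixing of all orders} if, for all $m$ and all bounded measurable $f_1,\dots,f_m$,
\[
\int\prod_{j=1}^m f_j\circ h_{u_j}\,d\mu_\sigma\longrightarrow\prod_{j=1}^m\int f_j\,d\mu_\sigma
\]
whenever $u_1,\dots,u_m\in V$ and their mutual distances tend to infinity. The case $m=2$ is \emph{mixing}.

\subsection{Stripes and mixing}

The \emph{shadow} of a tile along a subspace $V$ is the orthogonal projection of its interior to $V^\perp$.

\begin{defn}\label{def:striped}
A subspace $\{0\}\ne V\ne\R^d$ is \emph{striped} if for every $\eta>0$ there is a finite set with the following property. It contains $\vol I/\vol I'$ whenever $I$ and $I'$ belong to a common partition $\cP_t(A)$ and the shadow of $I'$ covers at least a fraction $\eta$ of the shadow of $I$.
\end{defn}

The following is the main result of the paper.

\begin{thm}\label{thm:main}
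Consider the translation action on $(\X_\sigma,\mu_\sigma)$.
\begin{enumerate}
\item A subspace $V\neq\{0\}$ acts ergodically if and only if it is not striped.
\item The flow along a line that is not striped is mixing of all orders, and its spectrum on the functions of mean zero is absolutely continuous.
\item The action of $\R^d$ is mixing if and only if no line is striped. In that case it is mixing of all orders.
\item The striped lines lie in a countable union of proper subspaces.
\end{enumerate}
\end{thm}

Thus a failure of ergodicity can always be seen in the sizes of the tiles, and it is as strong as it could be. The scale of the tile at the origin has an absolutely continuous law under $\mu_\sigma$. If $V$ is not ergodic, we will see that this law is purely atomic on almost every ergodic component. Both alternatives in (3) occur in the plane, see Section \ref{sec:examples}.

\subsection{Spectrum and diffraction}

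The \emph{spectral measure} $\nu_f$ of $f\in L^2$ is defined by $\langle f\circ h_u,f\rangle=\int e^{2\pi i u\cdot\xi}\,d\nu_f(\xi)$. Call a measure on $\R^d$ \emph{radially absolutely continuous} if it has no atom at $0$ and, in polar coordinates, is absolutely continuous with respect to the product of Lebesgue measure on $(0,\infty)$ and some finite measure on the sphere.

\begin{thm}\label{thm:radial}
For every $f\in L^2(\mu_\sigma)$ of mean zero, $\nu_f$ is radially absolutely continuous.
\end{thm}

Marking an interior point in each prototile turns a tiling into a Delone set $\Lambda$. Almost all of these sets have the same diffraction measure $\widehat\gamma$. For $b\in C_c(\R^d)$, the measure $|\widehat b|^2\,\widehat\gamma$ is the spectral measure of the function $\sum_{z\in\Lambda}b(-z)$, see \cite{Dw,BL}. Theorem \ref{thm:radial} therefore gives the following.

\begin{cor}
Apart from its atom at the origin, $\widehat\gamma$ is radially absolutely continuous. It has no other Bragg peaks and gives no mass to spheres about the origin. If $d=1$, it is absolutely continuous on $\R\setminus\{0\}$.
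\end{cor}

For $d\ge2$ the word ``radially'' cannot be dropped, even for mixing schemes.

\begin{thm}\label{thm:singular}
There are schemes on the unit square for which the action of $\R^2$ is mixing of all orders and has purely singular spectrum.
\end{thm}

\subsection{Background and related work}

The first incommensurable tilings were Sadun's generalized pinwheels \cite{Sa}. Frank and Sadun \cite{FS} studied their dynamics, together with that of a tiling of the line that corresponds to $\alpha=1/3$. The general theory, including minimality, patch frequencies and unique ergodicity, is due to Smilansky and Solomon \cite{SS}, who point to spectral theory and diffraction as a further direction. We know of no earlier result on mixing or on the spectral type of these systems. For substitutions with a single scale, absolutely continuous diffraction is exceptional, see \cite{BGM}.

Translations and dilations of incommensurable tilings are related in the same way as the horocycle and geodesic flows. That such a relation forces Lebesgue spectrum goes back to Parasyuk \cite{Pa}, and its use for multiple mixing to Marcus \cite{Ma} and Mozes \cite{Mo}. In Section \ref{sec:prelim} we adapt these classical arguments. They prove Theorem \ref{thm:radial} and reduce Theorem \ref{thm:main} to its first part.

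That part is the substance of the paper. A function that is invariant along $V$ can be read off from almost any large tile that meets a given plane parallel to $V$. Two such tiles that are nearly, but not exactly, aligned would give the function a period. In Section \ref{sec:lower} we deduce that the positions of the tiles relative to the plane form a distribution of dimension zero. This step is in the spirit of the entropy and drift arguments of \cite{KS,BQ}.

In Section \ref{sec:upper} we follow the ratio of the scales of two tiles on a common plane, as an element of a finitely generated group. We correct it to a martingale in the manner of Gordin \cite{Go}. If the martingale is constant, then $V$ is striped. Otherwise Dirichlet's theorem and a discrete version of Tanaka's local time formula show that the dimension is not zero. Section \ref{sec:proof} combines the two statements. In Section \ref{sec:singular} we deduce singularity from small $L^1$ norms of trigonometric polynomials, an idea familiar from Riesz products \cite{Bo}.

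\section{Examples}\label{sec:examples}

\begin{example}[Schemes on the line]
If $d=1$ there are no striped subspaces. Every scheme, and in particular every incommensurable $\alpha$-Kakutani scheme, gives a flow that is mixing of all orders with absolutely continuous spectrum.
\end{example}

\begin{example}[Rows of squares]
Divide the unit square into three rows of heights $\frac12,\frac13,\frac16$, consisting of $2$, $3$ and $6$ squares. This scheme is incommensurable. Two tiles of $\cP_t$ whose shadows along the horizontal axis overlap have the same size. The horizontal axis is therefore striped, and the action is not mixing.
\end{example}

\begin{example}[Framed cubes]\label{ex:framed}
Let $d\ge2$, and let $N\ge5$ be odd and not a power of $3$. Divide $Q=[-\frac12,\frac12]^d$ into a concentric cube of side $3/N$ and $N^d-3^d$ cubes of side $1/N$. For $d=2$ and $N=5$ this is the square scheme with scales $\frac15$ and $\frac35$ of \cite{SS}. We claim that no line $V$ is striped.

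For $t=m\log(N/3)$, the partition $\cP_t(Q)$ contains the concentric cube $I$ of side $(3/N)^m$. Let $I'\in\cP_t(Q)$ contain a point $p\in V\cap\partial Q$. A central child never meets the boundary of its parent, so $r(I')$ is a power of $1/N$. Also $r(I)/N<r(I')\le r(I)$.

Shrinking $I'$ towards $p$ by the factor $1/(2\sqrt d)$ gives a cube whose shadow lies in the shadow of $I$. Hence the shadow of $I'$ covers a fraction of the shadow of $I$ that is bounded below. The ratios $\vol I/\vol I'$ are different for different $m$, which proves the claim. All these schemes are thus mixing of all orders.
\end{example}

\section{Preliminaries and reduction to ergodicity}\label{sec:prelim}

The letter $C$ denotes positive constants that may change from line to line. Unless we say otherwise, they depend only on $\sigma$ and on the subspace under discussion. Let $l_*$ be the largest edge length, so that the tiles of $\cP_t(A)$ have scales in $(e^{-t-l_*},e^{-t}]$.

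The descendants containing a uniformly random point of a tile define a random path in $G_\sigma$. This path is an irreducible Markov chain, in which the edge $e$ is chosen with probability $p_e=\exp(-d\,l_e)$.

\subsection{Boundaries of tiles}

\begin{lem}\label{lem:boundary}
There is $a\in(0,1]$ such that $\vol\{p\in T_i:\dist(p,\R^d\setminus T_i)\le\delta\}\le C\delta^a$ for all $\delta>0$. Consequently, for $\frac12\le r\le2$,
\[
\vol\big(T_i\,\triangle\,(rT_i+u)\big)\le C(|r-1|+|u|)^a .
\]
\end{lem}

\begin{proof}
Prototiles have interior points. So for some $m$, every prototile has a descendant of generation $m$ at positive distance from its complement. In each block of $m$ generations, a random point falls into such a descendant with conditional probability at least $1/C$. If this happens in one of the first $j$ blocks, then its distance from the complement of $T_i$ is at least $C^{-j}$. This proves the first bound.

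The set $T_i\setminus(rT_i+u)$ lies within distance $C(|r-1|+|u|)$ of the complement of $T_i$, and the volumes of the two tiles differ by at most $C|r-1|$. The second bound follows.
\end{proof}

\subsection{The space of hierarchies}

Consider an increasing sequence of tiles, each a child of the next, whose union is $\R^d$. The family $x$ of all their descendants is a \emph{hierarchy}. Let $X$ be the set of hierarchies. Listing the type, the logarithm of the scale and the position of each tile turns a hierarchy into a locally finite set, and this gives $X$ a standard Borel structure. Put
\[
h_ux=x-u,\qquad g_tx=e^tx,\qquad\text{so that}\qquad g_th_u=h_{e^tu}\,g_t .
\]
For $\tau\in\R$, the tiles of $x$ of scale at most $e^\tau$ whose parents have scale greater than $e^\tau$ are said to have \emph{level} $\tau$. They tile $\R^d$. The one that contains the origin is written
\begin{equation}\label{eq:data}
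I_\tau(x)=e^{\tau+s}(T_i-q),\qquad s\in(-l_*,0],\quad q\in T_i .
\end{equation}
It will be unique almost surely.

We define a probability measure $\mu$ on $X$. Choose a path $(e_m)_{m\in\Z}$ from the stationary Markov chain, biased by $l_{e_0}$, and choose $s$ uniformly in $(-l_{e_0},0]$. Let $i$ be the terminal vertex of $e_0$. Let $q\in T_i$ be the point selected by $e_1,e_2,\dots$, and put $I_0=e^s(T_i-q)$. The edges $e_0,e_{-1},\dots$ determine the successive ancestors of $I_0$.

This is the suspension of the chain under the roof function $l_e$, and $g_t$ is the suspension flow. Hence $g_t$ preserves $\mu$. It follows that the law of $(i,s,q)$ in \eqref{eq:data} does not depend on $\tau$, and that $s$ has a bounded density. Moreover, given $i$, $s$ and the edges that join $I_\tau$ to its ancestors, $q$ is uniform in $T_i$.

By Lemma \ref{lem:boundary}, $I_\tau$ contains the ball of radius $R$ about the origin with probability at least $1-C(Re^{-\tau})^a$. So the ancestors of $I_0$ do exhaust $\R^d$ almost surely. When $u$ is interior to $I_\tau(x)$, the map $h_u$ only replaces $q$ by $q+e^{-\tau-s}u$. It therefore changes $\mu$ by at most $C(|u|e^{-\tau})^a$ in total variation, for every $\tau$. Thus $\mu$ is translation invariant.

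The tiles of level $0$ form a tiling in $\X_\sigma$. By unique ergodicity, \emph{$(\X_\sigma,\mu_\sigma)$ is a factor of $(X,\mu)$}. Ergodicity, mixing and the spectral properties stated above all pass to factors, so we work on $X$.

A \emph{test function} is a function of the form
\begin{equation}\label{eq:test}
f(x)=\sum_{r(T_i-q)\in x}\psi_i(\log r,q),\qquad \psi_i\in C_c^\infty(\R\times\operatorname{int}T_i).
\end{equation}
The number of nonzero terms is bounded. Test functions are dense in $L^2(\mu)$. Indeed, the $\sigma$-algebras generated by $I_\tau$ increase to the full $\sigma$-algebra. A bounded function of $I_\tau$, when expressed through the parent of $I_\tau$, has the form \eqref{eq:test} with bounded measurable $\psi_i$ of bounded support. Finally, for $\log r$ restricted to a fixed interval, $\|f\|_2$ is bounded by a constant times $\sum_i\|\psi_i\|_2$.

\subsection{Averages over sections}

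Let $V\neq\{0\}$ be a subspace. Write $\bar u$ for the orthogonal projection of $u$ to $V^\perp$, and $\cZ$ for the $\sigma$-algebra of $V$-invariant subsets of $X$. Let $E_\tau f(x)$ be the average of $f(h_vx)$ over $v\in V\cap I_\tau(x)$.

\begin{lem}\label{lem:sections}
\begin{enumerate}
\item For $f\in L^2(\mu)$ we have $E_\tau f\to\E(f\mid\cZ)$ in $L^2$ as $\tau\to\infty$.
\item If $f$ is a test function, then for large $\tau$ we have $E_\tau f=\Phi_i(\tau+s,\bar q)$. The functions $\Phi_i(S,y)$ are bounded, and they are Lipschitz in $S$ uniformly in $y$.
\item The action of $\R^d$ on $X$ is ergodic.
\end{enumerate}
\end{lem}

\begin{proof}
Since $q$ is conditionally uniform, $E_\tau$ is the conditional expectation given $i$, $s$, $\bar q$ and the edges that join $I_\tau$ to its ancestors. These $\sigma$-algebras decrease in $\tau$. Their intersection is $\cZ$ modulo null sets, because the sets $V\cap I_\tau$ exhaust $V$. So (1) is the reverse martingale theorem.

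For large $\tau$, only descendants of $I_\tau$ contribute to $E_\tau f$. Rescale $I_\tau$ to $T_i$. Then $S=\tau+s$ enters only as a shift of the first argument of the functions $\psi_j$, and (2) follows. We put $\Phi_i(S,y)=0$ if the section of $T_i$ over $y$ is null.

For $V=\R^d$ we have $\Phi_i(S)=\E\sum_m\Psi_{j_m}(S-L_m)$, where $\Psi_j=\int\psi_j(\cdot,q)\,dq$. Here $j_m$ and $L_m$ are the endpoint and the length of the first $m$ steps of the chain started at $i$. By incommensurability, the lengths of closed paths do not lie in a cyclic group. In this situation the Markov renewal theorem \cite[Chapter VII, \S4]{As} states that such a sum, with $\Psi_j\in C_c(\R)$, converges as $S\to\infty$ to a limit independent of $i$. Hence $\E(f\mid\cZ)$ is constant for every test function, which proves (3).
\end{proof}

\subsection{Consequences of scale invariance}

\begin{prop}\label{prop:radial}
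The spectral measure of every $f\in L^2(\mu)$ of mean zero is radially absolutely continuous. If a line acts ergodically on $X$, then its flow has absolutely continuous spectrum on the functions of mean zero.
\end{prop}

\begin{proof}
Let $\nu$ be a finite measure of maximal spectral type on the functions of mean zero. By ergodicity, $\nu(\{0\})=0$. The spectral measure of $f\circ g_t$ is the image of $\nu_f$ under $\xi\mapsto e^t\xi$, so $\nu$ is equivalent to all its dilates. It is then equivalent to their average with respect to $e^{-|t|}dt$. That average is equivalent to the product of Lebesgue measure on $(0,\infty)$ and the radial projection of $\nu$ to the sphere.

The spectral measures of the flow along $\R v$ are the images of the $\nu_f$ under $\xi\mapsto\xi\cdot v$. If the flow is ergodic, then $\nu(v^\perp)=0$. On every ray outside $v^\perp$ this map is linear and nonzero, so the images are absolutely continuous.
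\end{proof}

This proves Theorem \ref{thm:radial}.

\begin{prop}\label{prop:mixing}
If every line in a subspace $V$ acts ergodically on $X$, then $V$ is mixing of all orders.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Consider a sequence of $m$-tuples $(u_1,\dots,u_m)$ in $V$ whose mutual distances tend to infinity. We may assume that $u_1=0$. Put $L=\max|u_j|$. After passing to a subsequence, $u_j/L\to v_j$ for each $j$, and the laws of $(h_{u_1}x,\dots,h_{u_m}x)$ converge on measurable rectangles to a coupling $\theta$ of $m$ copies of $\mu$. We must show that $\theta=\mu^{\otimes m}$.

Fix $t\in\R$. Substituting $g_{t/L}x$ for $x$ gives
\[
\int\prod_j f_j(h_{u_j}x)\,d\mu=\int\prod_j\big(f_j\circ g_{t/L}\circ h_{(e^{-t/L}-1)u_j}\big)(h_{u_j}x)\,d\mu .
\]
The function in parentheses tends to $f_j\circ h_{-tv_j}$ in $L^2$. Hence $\theta$ is invariant under the flow $h_{tv_1}\times\dots\times h_{tv_m}$.

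Split the coordinates into those with $v_j=0$ and those with $v_j\neq0$. Both groups are nonempty, so by induction the marginal of $\theta$ on each group is a product measure. The flow is the identity on the first group. On the second it is a product of flows that are mixing by Proposition \ref{prop:radial}, so it is ergodic. Averaging along the flow shows that the two groups are independent under $\theta$.
\end{proof}

\section{Invariant functions force coincidences}\label{sec:lower}

In this section and the next, $V$ is a subspace of dimension $k$, with $1\le k\le d-1$. Let $\mu=\int\mu_x\,d\mu(x)$ be the disintegration of $\mu$ over $\cZ$, and put
\[
\lambda=\int\mu_x\otimes\mu_x\,d\mu(x).
\]
Informally, $\lambda$ describes two independent places on one plane parallel to $V$.

The \emph{data} of $x$ at level $\tau$ are $(i,s,y)$, where $y=\bar q$ in the notation of \eqref{eq:data}. The data of $x'$ are $(i',s',y')$. Dilations preserve $\mu$ and $\cZ$, so the law of the data under $\lambda$ does not depend on the level. We will estimate from both sides the probability of the event
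\[
K_\delta=\{i=i',\ |y-y'|<\delta\}.
\]

\begin{prop}\label{prop:lower}
Suppose that $V$ does not act ergodically on $X$, and that every subspace strictly containing $V$ does. Then for every $\gamma>0$ we have $\lambda(K_\delta)\ge\delta^\gamma$ for all sufficiently small $\delta$.
\end{prop}

The proof rests on the following gap property.

\begin{lem}\label{lem:gap}
Let $V$ be as in Proposition \ref{prop:lower} and let $\varepsilon>0$. There is $\eta>0$ such that for every large $\tau$ there is a set $X_\tau$ with $\mu(X_\tau)\ge1-2\varepsilon$ and the following property. For $\lambda$-almost every $(x,x')\in X_\tau\times X_\tau$, the data at level $\tau$ do not satisfy
\begin{equation}\label{eq:annulus}
i=i',\qquad|s-s'|\le\eta,\qquad e^{-\tau}\le|y-y'|<2e^{-\tau}.
\end{equation}
\end{lem}

\begin{proof}
Choose a test function $f$ for which $F=\E(f\mid\cZ)$ is not constant. For $u\in V^\perp$ put $F_x(u)=F(h_ux)$, and regard $F_x$ as an element of $L^\infty(V^\perp)$. Every $F\circ h_u$ is $\cZ$-measurable, so $F_x=F_{x'}$ for $\lambda$-almost every $(x,x')$.

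We first show that $F_x$ almost surely has no nonzero period. Its periods form a closed subgroup of $V^\perp$ that does not change when $x$ is translated. By ergodicity this subgroup is almost surely constant. Suppose that it contains $w\ne0$. Then $F\circ h_w=F$, so $\nu_F$ is carried by $\{\xi\in V^\perp:\xi\cdot w\in\Z\}$. A ray that is not orthogonal to $w$ meets this set in countably many points. By Proposition \ref{prop:radial}, $\nu_F$ is then carried by $(V+\R w)^\perp$. So $F$ is invariant under $V+\R w$, and is therefore constant, a contradiction.

Let $\mathcal W=\{w\in V^\perp:e^{-l_*}\le|w|\le2\}$, and let $B_R$ be the ball of radius $R$ in $V^\perp$. The integral below increases with $R$ and is continuous in $(\kappa,w)$. For $\kappa=0$ and a given $w\in\mathcal W$, it is positive for large $R$. By compactness of $\mathcal W$, there are $R,\rho,\eta>0$ and a set $X'$ with $\mu(X')\ge1-\varepsilon$ such that
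\begin{equation}\label{eq:noperiod}
\int_{B_R}|F_x(e^\kappa u+w)-F_x(u)|\,du\ge\rho\qquad(x\in X',\ w\in\mathcal W,\ |\kappa|\le\eta).
\end{equation}
Let $\Phi_i$ be as in Lemma \ref{lem:sections}. Decrease $\eta$ so that $e^{d\eta}\le2$ and
\begin{equation}\label{eq:lip}
|\Phi_i(S,y)-\Phi_i(S',y)|\le\frac{\rho}{4\vol B_R}\qquad\text{for }|S-S'|\le\eta.
\end{equation}

Write $r=e^{\tau+s}$. If $u\in V^\perp$ is interior to $I_\tau(x)$, then $E_\tau f(h_ux)=\Phi_i(\tau+s,y+u/r)$. This holds for all $u\in B_{2R+2}$ with probability tending to $1$, and $E_\tau f\to F$ in $L^1$. So for large $\tau$ there is a set $X_\tau\subset X'$ with $\mu(X_\tau)\ge1-2\varepsilon$ on which
\begin{equation}\label{eq:read}
\int_{B_{2R+2}}|F_x(u)-\Phi_i(\tau+s,y+u/r)|\,du\le\rho/8 .
\end{equation}

Suppose that $x,x'\in X_\tau$ satisfy $F_x=F_{x'}$ and \eqref{eq:annulus}. Put $r'=e^{\tau+s'}$, $\kappa=s-s'$ and $w=r(y'-y)$. Then $w\in\mathcal W$ and
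\[
y'+u/r'=y+(e^\kappa u+w)/r .
\]
Consider the four functions
\[
F_{x'}(u),\qquad\Phi_i(\tau+s',y'+u/r'),\qquad\Phi_i\big(\tau+s,y+(e^\kappa u+w)/r\big),\qquad F_x(e^\kappa u+w).
\]
By \eqref{eq:read} for $x'$, by \eqref{eq:lip}, and by \eqref{eq:read} for $x$, their consecutive distances in $L^1(B_R)$ are at most $\rho/8$, $\rho/4$ and $\rho/4$. This contradicts \eqref{eq:noperiod}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix $\varepsilon\in(0,1)$ and take $\eta$ from Lemma \ref{lem:gap}. Divide the range of $(i,s)$ into finitely many cells, on each of which $i$ is constant and $s$ varies by at most $\eta$. Given a level $\tau$, let $U_\delta(x)$ be the set of $x'$ such that $(i',s')$ lies in the cell of $(i,s)$ and $|y'-y|<\delta$. Put $b_\delta(x)=\mu_x(U_\delta(x))$. The joint law of the variables $b_\delta$ does not depend on $\tau$.

A set $U_{2\delta}(x')$ is covered by $C$ sets, on each of which the cell is fixed and $y$ ranges over a set of diameter less than $\delta$. Here $C$ depends only on $d$. If $U$ is one of these sets, then $b_\delta\ge\mu_{x'}(U)$ holds $\mu_{x'}$-almost everywhere on $U$. Hence $\int_{U_{2\delta}(x')}b_\delta^{-1}\,d\mu_{x'}\le C$. By the symmetry of $\lambda$, every measurable $Y\subset X$ satisfies
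\begin{equation}\label{eq:cover}
\int\frac{\mu_x(Y\cap U_{2\delta}(x))}{b_\delta(x)}\,d\mu(x)\le C\mu(Y).
\end{equation}
In particular $\int b_{2\delta}/b_\delta\,d\mu\le C$. The same covering argument shows that $1/b_\delta$ is integrable for each $\delta>0$.

Let $\delta$ be small, and take $\tau=\log(1/\delta)$ and $Y=X\setminus X_\tau$. By Lemma \ref{lem:gap}, for almost every $x\in X_\tau$,
\[
b_{2\delta}(x)-b_\delta(x)\le\mu_x(Y\cap U_{2\delta}(x)).
\]
On $X_\tau$ we use $\log z\le z-1$ and \eqref{eq:cover}. On $Y$ we use $\log z\le\sqrt z$ and the Cauchy--Schwarz inequality. This gives
\[
\int\log\frac{b_{2\delta}}{b_\delta}\,d\mu\le C\mu(Y)+(C\mu(Y))^{1/2}\le C\sqrt\varepsilon .
\]
Summing over dyadic multiples of $\delta$, we get $\int\log(1/b_\delta)\,d\mu\le C\sqrt\varepsilon\log(1/\delta)+O_\varepsilon(1)$. By Jensen's inequality,
\[
\lambda(K_\delta)\ge\int b_\delta\,d\mu\ge e^{-O_\varepsilon(1)}\,\delta^{C\sqrt\varepsilon}.
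\]
Since $\varepsilon$ is arbitrary, the proposition follows.
\end{proof}

\section{Coincidences are rare in the absence of stripes}\label{sec:upper}

The aim of this section is the opposite estimate.

\begin{prop}\label{prop:upper}
If $V$ is not striped, then there is $\gamma>0$ such that $\lambda(K_\delta)\le\delta^\gamma$ for arbitrarily small $\delta$.
\end{prop}

\subsection{Pairs of points on a common plane}

For a tile $I$ and $y\in V^\perp$, let $\chi_I(y)$ be the $k$-dimensional volume of $I\cap(V+y)$. This function is at most $Cr(I)^k$. It is positive on the shadow of $I$ and vanishes almost everywhere outside it. Put
\[
W(I,I')=\int_{V^\perp}\chi_I\chi_{I'}=\int_I\chi_{I'}(\bar p)\,dp .
\]
This is the measure of $\{(p,p')\in I\times I':p-p'\in V\}$ with respect to Lebesgue measure on $V^\perp\times V\times V$.

For a prototile $A$, let $\PP_A$ be the uniform probability measure on $\{(p,p')\in A\times A:p-p'\in V\}$. Let $J_t$ and $J_t'$ be the tiles of $\cP_t(A)$ that contain $p$ and $p'$. A given pair $(I,I')$ occurs with probability $W(I,I')/W(A,A)$. Put
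\[
w_t=e^{(d+k)t}\,W(J_t,J_t'),\qquad\text{so that}\qquad w_t\le C.
\]

The partition $\cP_t(A)$ has at most $Ce^{dt}$ tiles. For a given $I$, the tiles $I'$ with $W(I,I')>0$ lie within $Ce^{-t}$ of a $k$-plane, so there are at most $Ce^{kt}$ of them. Thus
\begin{equation}\label{eq:count}
\#\{(I,I')\in\cP_t(A)^2:W(I,I')>0\}\le Ce^{(d+k)t},\qquad\text{and so}\qquad\PP_A(w_t\le\eta)\le C\eta .
\end{equation}

For $I,I'\in\cP_t(A)$, the quantity $e^{(d+k)t}W(I,I')$ is bounded away from zero if and only if the fraction of the shadow of $I$ covered by the shadow of $I'$ is. One direction follows from the upper bound on $\chi_I$. For the other, note that the part of the shadow of $T_i$ where $\chi_{T_i}<\theta$ has measure tending to zero with $\theta$. So Definition \ref{def:striped} may equally be stated in terms of $W$.

If $J_t=rT_i+z$, the \emph{data} of $p$ at time $t$ are $(i,\ t+\log r,\ (\bar p-\bar z)/r)$. For a set $K$ of pairs of data, let $\PP_A(K,t)$ be the probability that the data of $(p,p')$ at time $t$ belong to $K$.

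\begin{lem}\label{lem:compare}
For every open set $K$ of pairs of data,
\[
\lambda(K)^2\le C\limsup_{S\to\infty}\frac1S\int_0^S\sum_A\PP_A(K,t)\,dt .
\]
\end{lem}

\begin{proof}
Let $\lambda_\tau$ be the law of $(x,h_vx)$, where $x$ has law $\mu$ and $v$ is uniform in $V\cap I_\tau(x)$. For bounded $f$ and $f'$, Lemma \ref{lem:sections} gives
\[
\int f\otimes f'\,d\lambda_\tau=\int f\cdot E_\tau f'\,d\mu\longrightarrow\int f\otimes f'\,d\lambda .
\]
So the laws of the pair of data at level $0$ converge weakly, and $\lambda(K)\le\liminf_\tau\lambda_\tau(K)$.

Let $\tau>l_*$. Condition on the type of $I_\tau$ and on its scale $e^t$, where $t=\tau+s$, and rescale $I_\tau$ to its prototile $A$. The tiles of level $0$ become those of $\cP_t(A)$. The points $0$ and $v$ become a pair $(p,p')$ whose law has density $W(A,A)/\chi_A(\bar p)$ with respect to $\PP_A$.

Under this law $p$ is uniform in $A$, so the event $\chi_A(\bar p)\le\eta$ has probability at most $C\eta$. The conditional probability of $K$ is therefore at most $C\eta+C\eta^{-1}\PP_A(K,t)$ for every $\eta>0$, and hence at most $C\PP_A(K,t)^{1/2}$. Average over $s$ and over $\tau\in(l_*,S)$, and apply the Cauchy--Schwarz inequality.
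\end{proof}

\subsection{A martingale on pairs of tiles}

Let $\Gamma\subset\R$ be the additive group generated by the edge lengths. By incommensurability it is free abelian of rank $D\ge2$. A basis of $\Gamma$ identifies $H=\operatorname{Hom}(\Gamma,\R)$ with the Euclidean space $\R^D$, and the integer valued homomorphisms with $\Z^D$. The inclusion $\iota\colon\Gamma\to\R$ is a vector in $H$ whose coordinates are linearly independent over $\mathbb Q$.

For $\varphi\in H$, choose $\beta=\beta(\varphi)$ so that $\varphi(l_e)-\beta l_e$ has mean zero for the stationary chain. Since the chain is irreducible, there are unique numbers $\varphi_1=0,\varphi_2,\dots,\varphi_n$ such that, for every vertex $i$,
\begin{equation}\label{eq:poisson}
\sum_j\sum_{e\colon i\to j}p_e\big(\varphi(l_e)-\beta l_e+\varphi_j-\varphi_i\big)=0 .
\end{equation}
For a tile $J$ of type $i$, let $\Delta_J$ be the function on $J$ that equals $\varphi(l_e)-\beta l_e+\varphi_j-\varphi_i$ on the child corresponding to $e\colon i\to j$. Then $|\Delta_J|\le C\|\varphi\|$, and $\int_J\Delta_J=0$ by \eqref{eq:poisson}.

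If $J$ is a descendant of a prototile and has type $j$, then $L(J)=-\log r(J)$ belongs to $\Gamma$, and we put
\[
\tilde\varphi(J)=\varphi(L(J))-\beta L(J)+\varphi_j .
\]
Thus $\Delta_J$ is the increment of $\tilde\varphi$ from $J$ to its children, and $\tilde\varphi$ is a martingale along the tiles that contain a uniformly random point. Once a second tile on the same plane is known, the point is no longer uniform. We compensate for this by the term
\[
B(I,I')=\sum_{J}\int_J\Delta_J(p)\,\chi_{I'}(\bar p)\,dp,
\]
where $J$ runs over all descendants of $I$. All these quantities are linear in $\varphi$.

The \emph{relative position} of $I=rT_i+z$ and $I'=r'T_{i'}+z'$ is $\big(\log(r'/r),\ (\bar z'-\bar z)/r\big)$. The numbers $W(I,I')/r^{d+k}$ and $B(I,I')/r^{d+k}$ depend only on the types and the relative position.

\begin{lem}\label{lem:B}
The series defining $B$ converges absolutely. When $r'/r$ stays in a compact subset of $(0,\infty)$, the following hold with constants depending on that subset.
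\begin{enumerate}
\item If $w=W(I,I')/r^{d+k}$ is positive, then $|B(I,I')|\le C\|\varphi\|(1+|\log w|)\,W(I,I')$. If $w=0$, then $B(I,I')=0$.
\item The functions $W/r^{d+k}$ and $B/r^{d+k}$ are H\"older continuous in the relative position, with exponent $a/2$ and constants $C$ and $C\|\varphi\|$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $r=1$. Write $\rho(p)=\chi_{I'}(\bar p)$. By Lemma \ref{lem:boundary},
\[
\int_I|\rho(p+u)-\rho(p)|\,dp\le C\vol\big(I'\triangle(I'-u)\big)\le C|u|^a .
\]
Put the descendants $J$ with $e^{-j-1}<r(J)\le e^{-j}$ into the $j$th group. Almost every point lies in at most $C$ tiles of each group. Since $\Delta_J$ has mean zero, a tile of the $j$th group satisfies
\[
\Big|\int_J\Delta_J\rho\Big|\le\frac{C\|\varphi\|}{\vol J}\int_J\int_J|\rho(p)-\rho(p')|\,dp'\,dp
\le C\|\varphi\|e^{dj}\int_{|u|\le Ce^{-j}}\int_J|\rho(p+u)-\rho(p)|\,dp\,du .
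\]
So the absolute values of the terms in the $j$th group sum to at most $C\|\varphi\|e^{-aj}$. They also sum to at most $C\|\varphi\|\int_I\rho=C\|\varphi\|w$. Summing the smaller of the two bounds over $j$ gives absolute convergence and (1).

Now change the relative position by at most $\delta$, keeping $I$ fixed. By Lemma \ref{lem:boundary}, $\rho$ changes by at most $C\delta^a$ in $L^1(I)$. So $W$ changes by at most $C\delta^a$, and $B$ by at most $C\|\varphi\|\sum_j\min(\delta^a,e^{-aj})\le C\|\varphi\|\delta^{a/2}$.
\end{proof}

For descendants $I,I'$ of one prototile with $W(I,I')>0$, define
\begin{equation}\label{eq:M}
M^\varphi(I,I')=\tilde\varphi(I)-\tilde\varphi(I')+\frac{B(I,I')-B(I',I)}{W(I,I')},
\end{equation}
and put $M_t^\varphi=M^\varphi(J_t,J_t')$. Let $H_0$ be the subspace of those $\varphi\in H$ for which $M^\varphi(I,I')=0$ for all such pairs in all prototiles. For $\varphi=\iota$ we have $\beta=1$ and $\tilde\varphi=0$, so $\iota\in H_0$.

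\begin{lem}\label{lem:martingale}
\begin{enumerate}
\item The product $WM^\varphi$, taken to be $0$ where $W=0$, is additive when either tile is replaced by its children. In particular, $M_t^\varphi$ is a martingale under $\PP_A$, and $M_0^\varphi=0$.
\item We have $\E_A(M_t^\varphi)^2\le C(1+t)\dist(\varphi,H_0)^2$.
\item If $H_0=H$, then $V$ is striped.
\end{enumerate}
\end{lem}

\begin{proof}
The expression $\tilde\varphi(I)W(I,I')+B(I,I')$ is additive in $I'$ because $\chi_{I'}$ is. It is additive in $I$ because, summing over the children $J$ of $I$,
\[
\sum_J\big(\tilde\varphi(J)-\tilde\varphi(I)\big)W(J,I')=\int_I\Delta_I(p)\chi_{I'}(\bar p)\,dp=B(I,I')-\sum_JB(J,I').
\]
Subtracting the same expression with $I$ and $I'$ interchanged gives $WM^\varphi$. The transition probabilities of $(J_t,J_t')$ are proportional to $W$, and (1) follows.

By Lemma \ref{lem:B}, for $0\le t'-t\le1$,
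\[
|M^\varphi_{t'}-M^\varphi_t|\le C\|\varphi\|\,(1+|\log w_t|+|\log w_{t'}|).
\]
By \eqref{eq:count}, the second moment of this increment is at most $C\|\varphi\|^2$. Martingale increments are orthogonal, and $M^\varphi$ does not change when $\varphi$ is replaced by its projection to $H_0^\perp$. This proves (2).

Suppose that $H_0=H$, and let $I,I'\in\cP_t(A)$ satisfy $e^{(d+k)t}W(I,I')\ge\eta$. We have $|L(I)-L(I')|\le l_*$. So \eqref{eq:M} and Lemma \ref{lem:B} give $|\varphi(L(I)-L(I'))|\le C(\eta)\|\varphi\|$ for all $\varphi\in H$. The integer coordinates of $L(I)-L(I')\in\Gamma$ are therefore bounded, which proves (3).
\end{proof}

\subsection{Aligned pairs}

Two tiles are \emph{$\delta$-aligned} if they have the same type and both components of their relative position have norm at most $\delta$. At such pairs the martingale moves by a definite amount.

\begin{lem}\label{lem:moves}
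There are $t_0,c_0,\delta_0>0$ with the following property. For all $\varphi\in H$ and $t\ge0$, on the event that $(J_t,J_t')$ is $\delta_0$-aligned,
\[
\E_A\big(|M^\varphi_{t+t_0}-M^\varphi_t|\ \big|\ J_t,J_t'\big)\ge c_0\dist(\varphi,H_0).
\]
\end{lem}

\begin{proof}
By linearity we may assume that $\varphi$ is a unit vector in $H_0^\perp$. Put
\[
N_m(I,I';\varphi)=\sum_{J,J'}\frac{W(J,J')}{W(I,I')}\,|M^\varphi(J,J')-M^\varphi(I,I')| ,
\]
where $J$ and $J'$ run over the descendants of generation $m$ of $I$ and of $I'$.

As a function of $\varphi$, $N_m(T_i,T_i;\varphi)$ is a seminorm. By additivity, the kernels of these seminorms decrease with $m$, and their intersection consists of those $\varphi$ for which $M^\varphi$ vanishes on all pairs of descendants of $T_i$. This intersection is $H_0$. Indeed, $T_i$ has descendants of every type, and $M^\varphi(J,J')$ depends only on the types and the relative position of $J$ and $J'$. Since $H$ has finite dimension, we can fix $m$ and $c_0>0$ such that $N_m(T_i,T_i;\varphi)\ge2c_0$ for all $i$ and all unit vectors $\varphi\in H_0^\perp$.

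For a general pair $(I,I')$, the number $W(J,J')\big(M^\varphi(J,J')-M^\varphi(I,I')\big)$ equals
\[
W(J,J')\Big([\tilde\varphi(J)-\tilde\varphi(I)]-[\tilde\varphi(J')-\tilde\varphi(I')]-\frac{B(I,I')-B(I',I)}{W(I,I')}\Big)+B(J,J')-B(J',J).
\]
The differences in square brackets depend only on the paths that lead from $I$ to $J$ and from $I'$ to $J'$. So by Lemma \ref{lem:B}(2), for tiles of the same type, $N_m(I,I';\varphi)$ is a continuous function of the relative position near $0$, uniformly in $\varphi$. It is therefore at least $c_0$ for $\delta_0$-aligned pairs, if $\delta_0$ is small.

Take $t_0=(m+1)l_*$. Then $\cP_{t+t_0}(A)$ refines the generation $m$ subdivision of every tile of $\cP_t(A)$. By additivity and the triangle inequality, the conditional expectation in the lemma is at least $N_m(J_t,J_t';\varphi)$.
\end{proof}

Next we choose $\varphi$ so that the martingale moves slowly and is close to an integer at every aligned pair. Such a martingale spends little time near the integers, so aligned pairs are rare.

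\begin{lem}\label{lem:rare}
Suppose that $H_0\ne H$, and put $b=2(D+1)/a$. There are arbitrarily small $\varepsilon>0$ such that, for every prototile $A$,
\[
\limsup_{S\to\infty}\frac1S\int_0^S\PP_A\big((J_t,J_t')\text{ is $\varepsilon^b$-aligned}\big)\,dt\le C\varepsilon .
\]
\end{lem}

\begin{proof}
By Dirichlet's theorem, infinitely many $\varphi\in\Z^D$ satisfy $\dist(\varphi,\R\iota)\le C\|\varphi\|^{-1/(D-1)}$. Any infinite set of them spans a rational subspace that contains $\iota$, and such a subspace is all of $H$. So only finitely many of them lie in $H_0$. Take one outside $H_0$, of large norm, and put $\varepsilon=\dist(\varphi,H_0)>0$. Since $\iota\in H_0$, the number $\varepsilon$ is as small as we wish, and
\[
\|\varphi\|\le C\varepsilon^{-(D-1)} .
\]
Write $M=M^\varphi$ and $\delta=\varepsilon^b$. We may assume that $\delta\le\delta_0$.

Let $(I,I')$ be $\delta$-aligned. Since the types agree, $\tilde\varphi(I)-\tilde\varphi(I')$ differs from the integer $\varphi(L(I)-L(I'))$ by at most $|\beta|\delta\le C\|\varphi\|\delta$. At relative position $0$, the last term of \eqref{eq:M} has numerator zero and a positive denominator. So Lemma \ref{lem:B}(2) gives, for small $\varepsilon$,
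\begin{equation}\label{eq:near}
\dist(M(I,I'),\Z)\le C\|\varphi\|\delta^{a/2}\le C\varepsilon^2\le c_0\varepsilon/4 .
\end{equation}

Let $U$ be the function on $\R$ that equals $z^2$ at the integers and is affine between consecutive integers. It is convex, and $0\le U(z)\le z^2+\frac14$. Its slope jumps by $2$ at every integer $j$, so $U(z)-|z-j|$ is also convex.

Suppose that $(J_t,J_t')$ is $\delta$-aligned, and let $j$ be the integer nearest to $M_t$. With expectations conditioned on $(J_t,J_t')$, Jensen's inequality, Lemma \ref{lem:moves} and \eqref{eq:near} give
\[
\E\,U(M_{t+t_0})-U(M_t)\ \ge\ \E|M_{t+t_0}-j|-|M_t-j|\ \ge\ \E|M_{t+t_0}-M_t|-2|M_t-j|\ \ge\ \frac{c_0\varepsilon}2 .
\]
For all other pairs the left side is nonnegative. The function $t\mapsto\E_AU(M_t)$ is nonnegative and nondecreasing. Integrating over $t$ and using Lemma \ref{lem:martingale}(2), we obtain
\[
\frac{c_0\varepsilon}2\int_0^S\PP_A\big((J_t,J_t')\text{ is $\delta$-aligned}\big)\,dt\le t_0\,\E_AU(M_{S+t_0})\le C\varepsilon^2S+C .
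\]
Divide by $\varepsilon S$ and let $S\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By Lemma \ref{lem:martingale}(3), $H_0\neq H$. Take $\varepsilon$ from Lemma \ref{lem:rare} and put $\delta=\varepsilon^b$. We estimate $\PP_A(K_{\delta^2},t)$.

Let $I=rT_i+z$ and $I'=r'T_i+z'$ be tiles of $\cP_t(A)$ of the same type. For $(p,p')\in I\times I'$ with $\bar p=\bar p'$, we have $y=(\bar p-\bar z)/r$ and $y'=(\bar p-\bar z')/r'$. Both are bounded, and $\bar z'-\bar z=ry-r'y'$. Fix a sufficiently large constant $C_1$.

If $|\log(r'/r)|\le\delta/C_1$ and $|y-y'|<\delta^2$ for some such $(p,p')$, then $(I,I')$ is $\delta$-aligned.

If $|\log(r'/r)|>\delta/C_1$, then the condition $|y-y'|<\delta^2$ confines $\bar p$ to a ball in $V^\perp$ of radius $\delta^2/|r^{-1}-r'^{-1}|\le C\delta e^{-t}$. The corresponding pairs $(p,p')$ have measure at most $C\delta e^{-(d+k)t}$. By \eqref{eq:count}, all pairs $(I,I')$ of this kind contribute at most $C\delta$. Thus
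\[
\PP_A(K_{\delta^2},t)\le\PP_A\big((J_t,J_t')\text{ is $\delta$-aligned}\big)+C\delta .
\]
The set $K_{\delta^2}$ is open, so Lemmas \ref{lem:compare} and \ref{lem:rare} give $\lambda(K_{\delta^2})\le C\varepsilon^{1/2}=C(\delta^2)^{1/(4b)}$. Any positive $\gamma<1/(4b)$ will do.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Suppose that $V\neq\{0\}$ does not act ergodically on $X$. Let $V'\supset V$ be a maximal subspace with the same property. By Lemma \ref{lem:sections}(3), $V'\ne\R^d$. The conclusions of Propositions \ref{prop:lower} and \ref{prop:upper} cannot both hold for $V'$, so $V'$ is striped.

Shadows along $V'$ are orthogonal projections of shadows along $V$, and the tiles of $\cP_t(A)$ have diameter at most $Ce^{-t}$. So if the shadows of two such tiles along $V$ overlap in a fraction $\eta$, their shadows along $V'$ overlap in a fraction at least $\eta/C$. Hence $V$ is striped as well. We have shown that a subspace that is not striped acts ergodically on $X$, and therefore on $\X_\sigma$.

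Conversely, let $V$ be striped and let $\eta>0$. There is a finite set $\Sigma$ that contains $\log(r(J_t)/r(J_t'))$ whenever $w_t\ge\eta$. Apply Lemma \ref{lem:compare} and \eqref{eq:count} to the open set $\{s-s'\notin\Sigma\}$. This gives $\lambda(s-s'\notin\Sigma)\le C\sqrt\eta$. So the law of $s-s'$ under $\lambda$ is purely atomic.

Under $\mu_x\otimes\mu_x$ the variables $s$ and $s'$ are independent, so the law of $s$ under $\mu_x$ is purely atomic for almost every $x$. Its law under $\mu$ is absolutely continuous. Hence some bounded function of $s$ has nonconstant ergodic averages along $V$. At level $0$ the variable $s$ is a function on $\X_\sigma$, so $V$ does not act ergodically on $\X_\sigma$.

(2) A line that is not striped acts ergodically on $X$. Apply Propositions \ref{prop:radial} and \ref{prop:mixing}.

(3) If no line is striped, apply Proposition \ref{prop:mixing} with $V=\R^d$. If the action is mixing, then every line acts ergodically, and by (1) no line is striped.

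(4) Every striped line lies in a maximal subspace that is not ergodic on $X$. Let $V_1\ne V_2$ be two such subspaces. The orthogonal projections to the functions invariant under $V_1$ and under $V_2$ commute. Their product is the projection to the functions invariant under $V_1+V_2$, which are the constants. So the two spaces of invariant functions of mean zero are nonzero and orthogonal. Since $L^2(\mu)$ is separable, there are at most countably many such subspaces.
\end{proof}

\section{Mixing schemes with singular spectrum}\label{sec:singular}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Take the scheme of Example \ref{ex:framed} with $d=2$. It is mixing of all orders. We show that its spectrum is singular when $N$ is large. The functions with singular spectral measure form a closed subspace, so it is enough to consider a test function $f$, defined by $\psi\in C_c^\infty(\R\times\operatorname{int}Q)$.

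\emph{Fourier transforms on one tile.} For $r>0$ define a smooth function supported in $Q$ by
\[
F_r(p)=\sum_{\alpha Q+z}\psi\Big(\log(r\alpha),\frac{p-z}\alpha\Big),
\]
where the sum runs over the descendants of $Q$. If $r$ is large and $rQ+z$ is a tile of $x$, then $f(h_ux)=F_r((u-z)/r)$ on this tile. For large $r$ we also have
\begin{equation}\label{eq:recursion}
F_r(p)=\sum_{j}F_{r/N}(Np-j)+F_{3r/N}(Np/3),
\end{equation}
where $j$ runs over the points of $\Z^2$ with $1<|j|_\infty<N/2$.

The polynomial $P(\omega)=\sum_je^{-2\pi ij\cdot\omega}$ is a difference of two products of Dirichlet kernels, so $\int_{[0,1]^2}|P|\le C(\log N)^2$. Put $\Xi(\omega)=(1+|\omega|)^{-3}$. A smooth function $F$ supported in $Q$ is unchanged when multiplied by a fixed smooth cutoff, so $|\widehat F|\le C|\widehat F|*\Xi$. Hence
\[
\int|\widehat FP|\le C(\log N)^2\|\widehat F\|_1,
\]
with an absolute constant $C$. The norm $\|\widehat F\|_1$ is invariant under affine changes of variable in $F$. So \eqref{eq:recursion} gives
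\[
\|\widehat F_r\|_1\le C(\log N)^2\|\widehat F_{r/N}\|_1+\|\widehat F_{3r/N}\|_1 .
\]
Fix $N$ so large that $C(\log N)^2N^{-1/4}+(3/N)^{1/4}\le1$. From now on constants may depend on $N$ and $\psi$. By induction, $\|\widehat F_r\|_1\le Cr^{1/4}$ for $r\ge1$.

The derivative of $F_r$ with respect to $\log r$ is built in the same way from a derivative of $\psi$, so it satisfies the same bound. For large $R$, it follows that the function
\[
G_R=\Big(\sup_{R/N\le r\le R}|\widehat F_r|\Big)*\Xi\qquad\text{satisfies}\qquad\|G_R\|_1\le CR^{1/4}.
\]
Also $G_R(\omega)\le CG_R(\omega')$ whenever $|\omega-\omega'|\le1$.

\emph{The density of the spectral measure.} Fix $\zeta\in C_c^\infty(\R^2)$ with $\|\zeta\|_2=1$, and put
\[
\Theta_R(\xi)=R^{-2}\int_X\Big|\int f(h_ux)\,\zeta(u/R)\,e^{-2\pi i\xi\cdot u}\,du\Big|^2d\mu(x).
\]
This is the convolution of $\nu_f$ with the approximate identity $R^2|\widehat\zeta(R\,\cdot)|^2$. As $R\to\infty$, it converges almost everywhere to the density of the absolutely continuous part of $\nu_f$.

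Split the inner integral among the tiles of level $\log R$. At most $C$ of them contribute, and their scales lie in $(R/N,R]$. A tile of scale $r$ contributes in modulus at most
\[
\int r^2|\widehat F_r(r(\xi-\xi'))|\,R^2|\widehat\zeta(R\xi')|\,d\xi'\le CR^2G_R(r\xi).
\]
The sum of $G_R(r\xi)^2$ over the contributing tiles is at most
\[
CR^{-2}\int_{|u|\le CR}G_R\big(r(I_{\log R}(h_ux))\,\xi\big)^2\,du .
\]
Since $\mu$ is translation invariant and $s$ has a bounded density, we conclude that
\[
\Theta_R(\xi)\le CR\int_{R/N}^RG_R(r\xi)^2\,dr .
\]

Fix $\rho>0$ and let $|\xi|=\rho$. As $G_R$ varies by a bounded factor on unit balls, $\sup_rG_R(r\xi)\le C_\rho\int G_R(r\xi)\,dr$, where $r$ ranges over $[R/N,R]$ on both sides. Integrating over the circle and using polar coordinates, we obtain
\[
\int_{|\xi|=\rho}\Theta_R(\xi)^{1/2}\le C_\rho R^{1/2}\int_{|\xi|=\rho}\int_{R/N}^RG_R(r\xi)\,dr\le C_\rho R^{-1/2}\|G_R\|_1\le C_\rho R^{-1/4}.
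\]
By Fatou's lemma, the density of the absolutely continuous part of $\nu_f$ vanishes almost everywhere on almost every circle. Hence $\nu_f$ is singular.
\end{proof}

\end{document}
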